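\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\gt}{\tilde g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title{Integral pinching on $3$-manifolds becomes pointwise by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\sc abstract}. We give a short proof of a theorem of Catino and
Djadli: on a closed $3$-manifold, a metric of positive scalar curvature whose
Ricci tensor is pinched in $L^2$ is conformal to a metric whose Ricci tensor is
pinched at every point. The proof rests on the Hahn--Banach theorem, and the
only differential equation it solves is a linear eigenvalue problem. It also
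gives an explicit value for the constant in the theorem.

\bigskip
\centerline{\bf AMS subject classification: 53C20, 53C21, 53C18}

\section{Introduction}

Many theorems of Riemannian geometry recognize a manifold from an inequality
that its curvature satisfies at each point. In dimension three, the model is
the following result, obtained with the Ricci flow in \cite{Ha}. All manifolds
in this paper are smooth and connected.

\begin{thm}[Hamilton]\label{Ha}
A closed $3$-manifold which carries a metric of positive Ricci curvature is
diffeomorphic to a spherical space form.
\end{thm}

\noindent Catino and Djadli \cite{CD} showed that an integral condition is
enough to produce such a metric, within a given conformal class. To state their
result, let $(M,g)$ be a closed Riemannian $3$-manifold with Ricci tensor
$Ric_g$ and scalar curvature $R_g$, and set
$$A^t_g=Ric_g-\frac t4R_g\,g,\qquad t\in\mathbb R,$$
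so that $A^1_g$ is the Schouten tensor. For a symmetric $2$-tensor $B$ with
trace-free part $B^\circ$, the second elementary symmetric function of the
eigenvalues of $g^{-1}B$ is
\begin{equation}\label{sig}
\sigma_2(g^{-1}B)=\tfrac12\big((\tr B)^2-|B|^2\big)
=\tfrac13(\tr B)^2-\tfrac12|B^\circ|^2 .
\end{equation}
The Yamabe invariant of the conformal class $[g]$ is
$$Y(M,[g])=\inf_{\gt\in[g]}\Vol(M,\gt)^{-1/3}\int_MR_{\gt}\,dV_{\gt}.$$
By the Sobolev inequality, it is positive when $R_g>0$.

Our purpose is to give a simpler proof of the main theorem of \cite{CD}. We
state it with an explicit constant; in \cite[Theorem 1.2]{CD}, $C$ is an
unspecified positive number depending on $(M,g)$.

\begin{thm}[Catino--Djadli]\label{main}
Let $g$ be a metric with $R_g>0$ on a closed $3$-manifold $M$, and let
$C=\frac1{12}\Vol(M,g)^{-1/3}$. Suppose that $t_0\le2/3$ and
$$\int_M\sigma_2(g^{-1}A^1_g)\,dV_g+C\Big(\frac7{10}-t_0\Big)Y(M,[g])^2>0 .$$
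Then some smooth metric $\gt=e^{-2u}g$ satisfies, at every point of $M$,
\begin{equation}\label{concl}
\begin{gathered}
R_{\gt}>0,\qquad \sigma_2(g^{-1}A^{t_0}_{\gt})>0,\\
(3t_0-2)R_{\gt}\,\gt<6Ric_{\gt}<3(2-t_0)R_{\gt}\,\gt .
\end{gathered}
\end{equation}
\end{thm}

\noindent The choice $t_0=2/3$, together with Theorem \ref{Ha}, gives the
sphere theorem of \cite{CD}.

\begin{cor}\label{sphere}
Let $g$ be a metric with $R_g>0$ on a closed $3$-manifold $M$, such that
$$\int_M\sigma_2(g^{-1}A^1_g)\,dV_g+\frac{Y(M,[g])^2}{360\Vol(M,g)^{1/3}}>0 .$$
(This holds if $\int_M|Ric_g|^2\,dV_g\le\frac38\int_MR_g^2\,dV_g$.) Then $[g]$
contains a metric of positive Ricci curvature, and $M$ is diffeomorphic to a
spherical space form.
\end{cor}

\noindent We deduce Theorem \ref{main} from a more general statement, which
involves the quantity
$$I(M,g)=\inf_{\gt=e^{-2u}g,\ u\in C^\infty(M)}\
\int_MR_{\gt}^2\,e^{-u}\,dV_{\gt}.$$

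\begin{thm}\label{gen}
Let $g$ be a metric with $R_g>0$ on a closed $3$-manifold $M$. If $t_0\le2/3$
and
\begin{equation}\label{hyp}
\int_M\sigma_2(g^{-1}A^1_g)\,dV_g+\frac{(4-3t_0)^2-3}{144}\,I(M,g)>0,
\end{equation}
then some smooth metric $\gt=e^{-2u}g$ satisfies \eqref{concl}.
\end{thm}

\noindent This also contains the general result \cite[Theorem 1.6]{CD}, where
the same infimum is taken under a gradient constraint (see Remark \ref{CDgen}).

\medskip
The proof in \cite{CD} adapts the continuity method of Gursky and Viaclovsky
\cite{GV} for a fully nonlinear equation. It needs the invertibility of the
linearized operator and a priori estimates in $C^0$, $C^1$, $C^2$ and
$C^{2,\alpha}$. Independently, Ge, Lin and Wang \cite{GLW} treated the case
$\int_M\sigma_2(g^{-1}A^1_g)\,dV_g>0$ with a fully nonlinear flow, and Duncan
and Nguyen \cite{DN} later treated the borderline case through nonlinear
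eigenvalue problems. When this integral is nonnegative, these two papers also
reach values $t_0>2/3$, which are not considered here. Bour and Carron
\cite{BC} and, very recently, Wang and Wei \cite{WW} used linear methods to
prove sphere theorems under related integral conditions. Their arguments pass
through Perelman's work and determine the topology of $M$, without producing a
pinched metric in $[g]$.

\medskip
Our proof has three steps. First, \eqref{concl} follows from a single
inequality $F(u)>0$, and $F$ is concave when $t_0\le2/3$. If the inequality has
no solution, the Hahn--Banach theorem gives a probability measure $\mu$ such
that $\int_MF(u)\,d\mu\le0$ for all $u$. Second, we smooth $\mu$ and take for
$u$ the function defined by the first eigenfunction of the conformal Laplacian
with this weight. The resulting metric has nonnegative scalar curvature and is
badly pinched in $L^2$. Third, an integration by parts shows that $[g]$ contains
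no such metric. The theory of fully nonlinear equations is not used, and no
result of \cite{CD} is assumed.

Several ingredients have earlier sources. Detecting positivity by the
Hahn--Banach theorem goes back to Sullivan \cite{Su} and Lamari \cite{La}.
Testing the dual object against the solution of an equation in which it is the
datum is the method of Chiose \cite{Ch} and Popovici \cite{Po} in complex
geometry. The smoothing is in the manner of de Rham \cite{dR}. The function $F$
resembles the modified scalar curvature of Gursky \cite{Gu}, and a convexity
property of admissible conformal factors, in the variable $e^u$, appears in
Viaclovsky \cite{Vi}. The third step is the computation of
\cite[Section 5]{CD}, rearranged as a sum of squares; a square identity of the
same kind is combined with a principal eigenfunction in \cite{WW}. What seems to
be new is the passage from integral to pointwise pinching by duality, that is,
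Proposition \ref{alt}.

\medskip
From now on we fix $(M,g)$ with $R_g>0$, and $t_0\le2/3$. Derivatives, traces
and norms are taken with respect to $g$, and $\|\cdot\|$ is the norm of
$L^2(M,dV_g)$. For $u\in C^\infty(M)$ and $\gt=e^{-2u}g$, the standard
transformation laws (see \cite[1.159]{Be}) read
\begin{equation}\label{law}
R_{\gt}\,\gt=S_u\,g,\qquad Ric_{\gt}=E_u+\tfrac13S_u\,g,
\end{equation}
where
\begin{equation}\label{SE}
S_u=R_g+4\Delta u-2|\nabla u|^2,\qquad
E_u=(Ric_g+\nabla^2u+du\otimes du)^\circ .
\end{equation}
The inequality that we shall solve is
\begin{equation}\label{F}
F(u):=S_u-\kappa|E_u|>0,\qquad\text{where}\quad
\kappa=\frac{\sqrt{24}}{4-3t_0}\le\sqrt6 .
\end{equation}

\section{Concavity}

Both lemmas of this section rely on the fact that, for a $1$-form $\xi$,
\begin{equation}\label{xi}
|(\xi\otimes\xi)^\circ|=\sqrt{2/3}\;|\xi|^2 .
\end{equation}

\begin{lem}\label{red}
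If $F(u)>0$ on $M$, then $\gt=e^{-2u}g$ satisfies \eqref{concl}.
\end{lem}

\begin{proof}
We have $S_u>0$, hence $R_{\gt}>0$. By \eqref{law},
$A^{t_0}_{\gt}=E_u+\frac{4-3t_0}{12}S_u\,g$, so \eqref{sig} gives
$$48\,\sigma_2(g^{-1}A^{t_0}_{\gt})=(4-3t_0)^2S_u^2-24|E_u|^2>0 .$$
For a unit vector $v$, \eqref{xi} gives
$6|E_u(v,v)|\le\sqrt{24}\,|E_u|<(4-3t_0)S_u$. Since
$6Ric_{\gt}(v,v)=2S_u+6E_u(v,v)$, the two bounds on $Ric_{\gt}$ follow.
\end{proof}

\begin{lem}\label{conc}
If $u=(1-\theta)u_0+\theta u_1$ with $u_0,u_1\in C^\infty(M)$ and
$0\le\theta\le1$, then $F(u)\ge(1-\theta)F(u_0)+\theta F(u_1)$ on $M$.
\end{lem}

\begin{proof}
With $\xi=\sqrt{\theta(1-\theta)}\,(du_1-du_0)$, we have
$$du\otimes du=(1-\theta)\,du_0\otimes du_0+\theta\,du_1\otimes du_1
-\xi\otimes\xi .$$
The other terms in \eqref{SE} are affine in $u$. Therefore
\begin{align*}
S_u&=(1-\theta)S_{u_0}+\theta S_{u_1}+2|\xi|^2,\\
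|E_u|&\le(1-\theta)|E_{u_0}|+\theta|E_{u_1}|+\sqrt{2/3}\;|\xi|^2,
\end{align*}
and it remains to note that $\kappa\sqrt{2/3}\le2$.
\end{proof}

\section{Duality}

We measure errors by the function $G(u)=1+|\nabla u|^2+|\nabla^2u|$. The next
proposition takes the place of the continuity method.

\begin{pro}\label{alt}
Suppose that no $u\in C^\infty(M)$ satisfies $F(u)>0$ on all of $M$. Then for
every $\eps>0$ there is $u\in C^\infty(M)$ such that
$$S_u\ge0\qquad\text{and}\qquad\|S_u\|\le\kappa\|E_u\|+\eps\|G(u)\| .$$
\end{pro}

\begin{proof}
{\it Separation.} By Lemma \ref{conc}, the set
$$K=\{h\in C^0(M):\ h\le F(u)\text{ for some }u\in C^\infty(M)\}$$
is convex. By assumption, it does not meet the open convex cone of positive
continuous functions. The Hahn--Banach theorem gives a nonzero continuous linear
form on $C^0(M)$ which is nonnegative on this cone and nonpositive on $K$. After
normalization, it is a probability measure $\mu$ on $M$, and
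\begin{equation}\label{mu}
\int_MF(u)\,d\mu\le0\qquad\text{for all }u\in C^\infty(M).
\end{equation}

\smallskip\noindent
{\it Smoothing.} Embed $M$ smoothly in some $\mathbb R^N$, and let
$\pi:U\to M$ be the projection of a tubular neighbourhood. For small
$a\in\mathbb R^N$, define $\phi_a:M\to M$ by $\phi_a(x)=\pi(x+a)$. We claim
that
\begin{equation}\label{comm}
|F(u\circ\phi_a)-F(u)\circ\phi_a|\le c\,|a|\;G(u)\circ\phi_a ,
\end{equation}
where $c$ denotes constants independent of $u$ and $a$. Indeed, $\phi_a$ depends
smoothly on $a$ and $\phi_0$ is the identity. So $\phi_a^*g-g$,
$\phi_a^*Ric_g-Ric_g$ and the covariant Hessian $\nabla d\phi_a$ are uniformly
$O(|a|)$. By the chain rule,
$$d(u\circ\phi_a)=\phi_a^*du,\qquad
\nabla^2(u\circ\phi_a)=\phi_a^*\nabla^2u+du(\nabla d\phi_a).$$
Hence, if $T_u$ is any fixed linear combination of $Ric_g$, $\nabla^2u$ and
$du\otimes du$,
$$|T_{u\circ\phi_a}-\phi_a^*T_u|\le c\,|a|\;G(u)\circ\phi_a,\qquad
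|\phi_a^*T_u|\le c\;G(u)\circ\phi_a .$$
The functions $(\tr T_u)\circ\phi_a$ and $|T_u^\circ|\circ\phi_a$ are the trace
of $\phi_a^*T_u$ and the norm of its trace-free part, computed in the metric
$\phi_a^*g$. Computing them in $g$ instead changes them by at most
$c\,|a|\,|\phi_a^*T_u|$. Since $S_u$ is of the form $\tr T_u$ and $|E_u|$ is of
the form $|T_u^\circ|$, this proves \eqref{comm}.

By \eqref{comm} and \eqref{mu}, there is $r>0$, independent of $u$, such that
the function $h_u=F(u)-\eps G(u)$ satisfies
$$\int_Mh_u(\pi(x+a))\,d\mu(x)\le\int_MF(u\circ\phi_a)\,d\mu\le0
\qquad\text{for }|a|\le r .$$
Let $\rho\ge0$ be a smooth function on $\mathbb R^N$, of integral $1$ and
supported in $\{|a|\le r\}$. Multiplying by $\rho(a)$ and integrating in $a$, we
find
$$\int_Uh_u(\pi(y))\,(\rho*\mu)(y)\,dy\le0 .$$
Here $\rho*\mu$ is a smooth probability density with compact support in $U$, and
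$\pi$ is a submersion. Integration along the fibres of $\pi$ therefore gives a
smooth function $f\ge0$ on $M$, of integral $1$, such that
\begin{equation}\label{f}
\int_M\big(S_u-\kappa|E_u|-\eps G(u)\big)f\,dV_g\le0
\qquad\text{for all }u\in C^\infty(M).
\end{equation}

\smallskip\noindent
{\it Choice of $u$.} Minimize $\int_M(8|\nabla w|^2+R_gw^2)\,dV_g$ among the
functions $w\in H^1(M)$ with $\int_Mfw^2\,dV_g=1$. Since $R_g>0$, Rellich's
theorem gives a minimizer $w\ge0$, and the minimum $\lambda$ is positive. Then
$$-8\Delta w+R_gw=\lambda fw ,$$
so $w$ is smooth, and it is positive by the strong maximum principle. For
$u=-2\log w$ we get
$$S_u=\frac{-8\Delta w+R_gw}{w}=\lambda f\ge0 .$$
We may thus replace $f$ by $S_u$ in \eqref{f}, and the Cauchy--Schwarz
inequality yields
$$\|S_u\|^2\le\int_M\big(\kappa|E_u|+\eps G(u)\big)S_u\,dV_g
\le\big(\kappa\|E_u\|+\eps\|G(u)\|\big)\|S_u\| .$$
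As $S_u\not\equiv0$, the proposition follows.
\end{proof}

\section{Two integral lemmas}

Since $R_{\gt}=e^{2u}S_u$ and $dV_{\gt}=e^{-3u}dV_g$, we have
$I(M,g)=\inf_u\|S_u\|^2$.

\begin{lem}\label{yam}
$I(M,g)\ge\Vol(M,g)^{-1/3}\,Y(M,[g])^2>0$.
\end{lem}

\begin{proof}
For any $\gt=e^{-2u}g$, H\"older's inequality with exponents $2$, $3$, $6$ gives
$$0<Y(M,[g])\Vol(M,\gt)^{1/3}\le\int_MS_u\,e^{-u}\,dV_g
\le\|S_u\|\Vol(M,\gt)^{1/3}\Vol(M,g)^{1/6}.$$
Divide by $\Vol(M,\gt)^{1/3}$, square, and take the infimum over $u$.
\end{proof}

In what follows we write
$$\Sigma=\int_M\sigma_2(g^{-1}A^1_g)\,dV_g,\qquad Q_u=(du\otimes du)^\circ .$$

\begin{lem}\label{id}
For every $u\in C^\infty(M)$,
$$\|S_u\|^2=48\,\Sigma+8\|E_u\|^2+\|4E_u-3Q_u\|^2
+\int_M(S_u+3R_g)|\nabla u|^2\,dV_g .$$
\end{lem}

\begin{proof}
We omit $dV_g$ and the subscripts $u$ and $g$. Put $p=|\nabla u|^2$, $A=A^1_g$
and $B=A+\nabla^2u$. By \eqref{SE},
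\begin{equation}\label{B}
4\tr B=R+4\Delta u=S+2p,\qquad B^\circ=E-Q .
\end{equation}
Expanding \eqref{sig}, we have
$$\sigma_2(g^{-1}B)=\sigma_2(g^{-1}A)
+\big\langle(\tr A)g-A,\nabla^2u\big\rangle
+\tfrac12\big((\Delta u)^2-|\nabla^2u|^2\big).$$
The tensor $(\tr A)g-A=\frac R2g-Ric$ is divergence free, so the middle term has
integral zero. Applying Bochner's formula to the last term, we get
\begin{equation}\label{boch}
\int_M\sigma_2(g^{-1}B)=\Sigma+\frac12\int_MRic(\nabla u,\nabla u).
\end{equation}
Next, $Ric=B-\nabla^2u+\frac R4g$ and
$\int_M\nabla^2u(\nabla u,\nabla u)=-\frac12\int_Mp\,\Delta u$. With \eqref{B},
this gives
\begin{align*}
\int_MRic(\nabla u,\nabla u)
&=\int_M\Big[\langle B^\circ,Q\rangle
+\Big(\frac{\tr B}3+\frac{\Delta u}2+\frac R4\Big)p\Big]\\
&=\int_M\Big[\langle E-Q,Q\rangle+\frac5{24}(S+2p)p+\frac18Rp\Big].
\end{align*}
On the other hand, $48\,\sigma_2(g^{-1}B)=(S+2p)^2-24|E-Q|^2$ by \eqref{sig} and
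\eqref{B}. Substituting both expressions in \eqref{boch}, we obtain
$$\int_MS^2=48\,\Sigma
+\int_M\Big[24|E|^2-24\langle E,Q\rangle+6p^2+(S+3R)p\Big].$$
By \eqref{xi} we have $6p^2=9|Q|^2$, so the first three terms in the bracket add
up to $8|E|^2+|4E-3Q|^2$.
\end{proof}

\section{Proof of Theorem \ref{gen}}

By Lemma \ref{red}, it is enough to find $u\in C^\infty(M)$ with $F(u)>0$.
Suppose that there is none. Given $\eps>0$, let $u$ be as in Proposition
\ref{alt}. Since $S_u\ge0$ and $R_g>0$, Lemma \ref{id} gives
\begin{equation}\label{key}
48\,\Sigma+8\|E_u\|^2+\|4E_u-3Q_u\|^2\le\|S_u\|^2 .
\end{equation}
By Lemma \ref{yam}, $\|S_u\|^2\ge I(M,g)>0$. So \eqref{key} bounds $\|E_u\|$ and
$\|Q_u\|$ by a fixed multiple of $\|S_u\|$. Moreover
$|\nabla u|^2=\sqrt{3/2}\,|Q_u|$ and
$$\nabla^2u=E_u-Q_u-Ric_g^\circ
+\tfrac1{12}\big(S_u-R_g+2|\nabla u|^2\big)g .$$
Hence $\|G(u)\|\le c_0\|S_u\|$, where $c_0$ depends on $(M,g)$ but not on
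$\eps$. Proposition \ref{alt} now says that
$(1-c_0\eps)\|S_u\|\le\kappa\|E_u\|$. For $\eps<1/c_0$, we insert this in
\eqref{key} and get
$$48\,\Sigma+\Big(\frac{8(1-c_0\eps)^2}{\kappa^2}-1\Big)\|S_u\|^2\le0 .$$
Since $\kappa^2\le6$, the coefficient of $\|S_u\|^2$ is positive for small
$\eps$. We may then replace $\|S_u\|^2$ by $I(M,g)$ and let $\eps\to0$. As
$8/\kappa^2=(4-3t_0)^2/3$, the result is
$$48\,\Sigma+\frac{(4-3t_0)^2-3}{3}\,I(M,g)\le0,$$
which contradicts \eqref{hyp}. \qed

\section{Proof of Theorem \ref{main}}

The identity
$(4-3t_0)^2-3=12\big(\frac7{10}-t_0\big)+(2-3t_0)^2+\frac35$ and Lemma \ref{yam}
give
\begin{equation}\label{cmp}
\begin{aligned}
\frac{(4-3t_0)^2-3}{144}\,I(M,g)&\ge\frac1{12}\Big(\frac7{10}-t_0\Big)I(M,g)\\
&\ge C\Big(\frac7{10}-t_0\Big)Y(M,[g])^2 .
\end{aligned}
\end{equation}
Thus the hypothesis of Theorem \ref{main} implies \eqref{hyp}, and Theorem
\ref{gen} applies. \qed

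\begin{rem}\label{CDgen}
{\rm Theorem 1.6 of \cite{CD} asserts that there is $L=L(M,g)>0$ such that
\eqref{concl} can be achieved whenever $t_0\le2/3$ and
$$\Sigma+\frac1{24}\Big(\frac7{10}-t_0\Big)
\inf_{|\nabla u|\le L}\|S_u\|^2>0 .$$
To recover it, choose $u_0$ with $\|S_{u_0}\|^2\le2I(M,g)$, which is possible
because $I(M,g)>0$, and take $L=1+\max_M|\nabla u_0|$. The infimum above is then
at most $2I(M,g)$, so \eqref{hyp} follows from the first inequality in
\eqref{cmp}.}
\end{rem}

\end{document}
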